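\documentclass[11pt,letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Czu}{C_{\mathrm{zu}}}
\newcommand{\Crc}{C_{\mathrm{rc}}}
\newcommand{\tY}{\tilde Y}

\begin{document}
\title{Converses for Erasure and Undetected Error Probabilities on Channels with Zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hayashi and Tan showed that, near the capacity $C$ of a discrete memoryless channel, an undetected error probability $\eta$ can be obtained by giving up $\log(1/\eta)$ nats. They proved tightness for one random ensemble on additive channels with positive transition probabilities. We prove a converse for all codes on every channel of positive dispersion, with an arbitrary pattern of zeros. In both the moderate deviations and the mixed regimes, every code gives up at least $\kappa\log(1/\eta)$ nats, where $\kappa\ge1-\Czu/C$ and $\Czu$ is the zero-undetected-error capacity. Consequently, the price of error detection is linear in $\log(1/\eta)$ throughout the moderate deviations regime if and only if $\Czu<C$. We then show that the price is exactly one nat per nat whenever the channel admits an auxiliary receiver that satisfies a single-letter domination condition. This gives the exact tradeoff for every binary-input channel and for all sufficiently low-noise channels with a connected two-way error graph. The proofs reduce a code to a short list, hide a random set of outputs, and sum the resulting competing codewords over the choice of that set.
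\end{abstract}

\section{Introduction}
\subsection{Background}
A decoder that may refuse to answer can make wrong answers much rarer than failures. Forney~\cite{Forney} found the optimal rule of this kind and derived achievable exponents for it. Tan and Moulin~\cite{TM} showed that a constant constraint on the undetected error probability does not change the second-order coding rate of~\cite{Strassen,Hayashi,PPV}.

Hayashi and Tan~\cite{HT} let the undetected error probability vanish as $\exp(-bg_n)$, where $g_n=n^{1-t}$ and $0<t\le1/2$. For a general discrete memoryless channel (DMC), they constructed codes that carry $nC-ag_n$ nats and have, asymptotically, the total error probability of the best ordinary code with $nC-(a-b)g_n$ nats. Each nat of error detection thus costs at most one nat of message. They showed that this cannot be improved on average over the uniform random ensemble when the channel is additive and its noise distribution is positive. Removing additivity was left open. The more recent bounds of Sauter {\em et al.}~\cite{Sauter} and of Elkayam and Feder~\cite{EF} on this tradeoff are achievability results.

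The main obstacle to a general converse is the presence of zeros in the channel matrix. A zero lets the decoder rule out a codeword with certainty, and on the binary erasure channel error detection is free. The largest rate at which undetected errors can be avoided altogether is the {\em zero-undetected-error capacity} $\Czu$ \cite{Forney,Telatar,CN,ACZ,BLS}. With feedback, a single zero raises this capacity to $C$ \cite{NZ,BLS}. Hence converses that remain valid under feedback, such as those of Nakibo\u{g}lu and Zheng~\cite{NZ}, cannot detect any price on such channels at rates below capacity.

\subsection{Main Contributions}
First, we prove a converse for arbitrary codes on arbitrary DMCs of positive dispersion (Theorems~\ref{thm:md} and~\ref{thm:mixed}). It has the form of the direct result of~\cite{HT}, with $b$ replaced by $\kappa b$ for a channel constant $\kappa\in[1-\Czu/C,\,1]$. This identifies the channels on which error detection has a linear price: they are exactly those with $\Czu<C$ (Corollary~\ref{cor:iff}).

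Second, we give a single-letter condition under which the direct result of~\cite{HT} is exactly optimal (Theorem~\ref{thm:exact}). Positive channels satisfy it trivially. Our interest is in channels with zeros, and the condition holds for many of them, including channels in which no two outputs are reachable from the same set of inputs.

Third, we obtain a complete classification for a family that contains all binary-input channels (Corollary~\ref{cor:binary}). There the price is either exactly one or zero. We do not determine the exact price for every DMC, and Section~\ref{sec:concl} says what remains open.

Several tools are borrowed. Splitting the block and treating one part as producing a list goes back to Shannon, Gallager and Berlekamp~\cite{SGB}, and was adapted to erasures in~\cite{NZ}. Auxiliary receivers were used to bound the mismatch capacity by Asadi Kangarshahi and Guill\'en i F\`abregas~\cite{KG} and by Somekh-Baruch~\cite{SB}. We also use the area theorem~\cite{MMRU}, the pinning lemma~\cite{Montanari,RT}, the blowing-up argument of~\cite{AD}, and the coalition argument of Kahn, Kalai and Linial~\cite{KKL,BKKKL}. The step that produces our constants is to average over the hidden set of coordinates. Different sets yield different competing codewords, and all of them contribute to the undetected error.

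\subsection{Paper Organization}
Section~\ref{sec:setting} sets up the problem. Section~\ref{sec:results} states the results, together with the two lemmas behind the converses. Section~\ref{sec:proofs} contains the proofs and Section~\ref{sec:concl} lists open questions. Two auxiliary arguments are placed in the appendices.

\section{Notation and Problem Setting}\label{sec:setting}
\subsection{Notation}
Alphabets are finite and logarithms are natural. We write $(u)_+=\max\{u,0\}$, and $\Phi$ is the standard Gaussian distribution function. The restriction of a sequence $\bx$ to a set $S$ of coordinates is $\bx_S$. Distances between distributions are $\ell_1$ distances. ``With high probability'' (w.h.p.) means with probability tending to one.

\subsection{Discrete Memoryless Channels}
Let $W:\cX\to\cY$ be a DMC in which every output is reachable. We write $x\leadsto y$ if $W(y|x)>0$, and $\bx\leadsto\by$ if this holds in every coordinate. Let $\Pi$ be the compact set of capacity-achieving input distributions. They all induce the same output distribution $Q$, which is positive~\cite[Sec.~4.5]{Gallager}. Define
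\begin{equation}
f(x,y):=\frac{W(y|x)}{Q(y)},\qquad f^k(\bx,\by):=\prod_{j=1}^kf(x_j,y_j),\qquad \imath(x,y):=\log f(x,y).
\end{equation}
Let $d(x)$ and $v(x)$ be the mean and variance of $\imath(x,\cdot)$ under $W(\cdot|x)$. Then $d(x)\le C$, with equality on the support of each $P\in\Pi$. Let $V_{\min}$ and $V_{\max}$ be the extreme values of $\sum_xP(x)v(x)$ over $P\in\Pi$. As in~\cite{HT}, we assume throughout that $V_{\min}>0$, which implies $C>0$. Put
\begin{equation}
\Psi(u):=\begin{cases}\Phi(u/\sqrt{V_{\min}})&u\le0,\\ \Phi(u/\sqrt{V_{\max}})&u>0.\end{cases}
\end{equation}

\subsection{Total and Undetected Error Probabilities}
A code consists of codewords $\bx_1,\dots,\bx_M\in\cX^n$ and disjoint decoding regions $\cD_1,\dots,\cD_M\subset\cY^n$. Any other output is an erasure. The total and undetected error probabilities are
\begin{equation}
\epsilon:=\frac1M\sum_mW^n(\cD_m^c|\bx_m),\qquad \eta:=\frac1M\sum_m\sum_{m'\ne m}W^n(\cD_m|\bx_{m'}).
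\end{equation}
Fix a sequence $g=g_n$. In a {\em moderate deviations regime}, $g/\sqrt n\to\infty$ and $g/n\to0$. In the {\em mixed regime}, $g=\sqrt n$. We study
\begin{equation}
\epsilon_n^*(a,b):=\min\big\{\epsilon:\ M\ge e^{nC-ag},\ \eta\le e^{-bg}\big\},
\end{equation}
where the minimum is over all codes of length $n$.

\subsection{The Zero-Undetected-Error Capacity}
The capacity $\Czu$ is the supremum of the rates achievable with $\eta=0$ and $\epsilon\to0$. It is zero if $W$ is positive. We use two known lower bounds on it, both collected in~\cite[Sec.~II]{BLS}. Let $\cN(\by):=\{\bx:\bx\leadsto\by\}$. The first is Forney's bound in multi-letter form. For every $k$ and every distribution $\nu$ on $\cX^k$, with $Y$ distributed as $\nu W^k$,
\begin{equation}
\E\big[-\log\nu(\cN(Y))\big]\le k\Czu. \label{eq:forney}
\end{equation}
The second~\cite{Telatar,CN,ACZ} is that, for every $P$,
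\begin{equation}
\min\{I(P,V):\ V\ll W,\ PV=PW\}\le\Czu. \label{eq:hui}
\end{equation}
For $\beta:\cY\to\mathbb R$ with $\sum_yQ(y)\beta(y)=0$, define
\begin{equation}
\alpha_\beta(x):=-\log\sum_{y:\,x\leadsto y}Q(y)e^{\beta(y)},\qquad K_\beta(y|x):=Q(y)e^{\alpha_\beta(x)+\beta(y)}\one\{x\leadsto y\},
\end{equation}
so that $K_\beta$ is a channel. Let
\begin{equation}
\Crc:=\sup_\beta\min_{P\in\Pi}\sum_xP(x)\alpha_\beta(x).
\end{equation}
Taking $\beta=0$ shows that $\Crc\ge0$. For $P\in\Pi$ and $V$ as in~\eqref{eq:hui}, we have $I(P,V)-\sum_xP(x)\alpha_\beta(x)=D(V\|K_\beta|P)\ge0$. Hence $\Crc\le\Czu$. Finally, set
\begin{equation}
\kappa:=\frac{C-\Czu}{C-\Crc}\quad\text{if }\Czu<C,\qquad\kappa:=0\quad\text{if }\Czu=C.
\end{equation}
In both cases $1-\Czu/C\le\kappa\le1$.

\section{Main Results}\label{sec:results}
\subsection{Converse Results for Every Channel}
\begin{theorem}[Moderate Deviations Regime]\label{thm:md}
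For every moderate deviations regime and all $a,b>0$,
\begin{equation}
\frac{(a-b)_+^2}{2V_{\min}}\le\liminf_{n\to\infty}-\frac n{g^2}\log\epsilon_n^*(a,b)\le\limsup_{n\to\infty}-\frac n{g^2}\log\epsilon_n^*(a,b)\le\frac{(a-\kappa b)_+^2}{2V_{\min}}.
\end{equation}
\end{theorem}

\begin{theorem}[Mixed Regime]\label{thm:mixed}
For $g=\sqrt n$, all $a\in\mathbb R$ and all $b>0$,
\begin{equation}
\Psi(\kappa b-a)\le\liminf_{n\to\infty}\epsilon_n^*(a,b)\le\limsup_{n\to\infty}\epsilon_n^*(a,b)\le\Psi(b-a).
\end{equation}
\end{theorem}

The bounds without $\kappa$ are the direct results of~\cite{HT}, with one small change. We select the variance by the sign of $b-a$ instead of that of $a$, which is better when $0<a<b$ and $V_{\min}<V_{\max}$. Our contribution is the bounds that contain $\kappa$. The two sides meet when $\Crc=\Czu<C$, and in particular for positive channels.

Any upper bound on $\Czu$ makes the converse explicit. For example, let $\cX=\cY=\mathbb Z_3$, $W(x|x)=1-p$ and $W(x+1|x)=p$. Then $\Czu\le\log2$ \cite[Sec.~VI]{BLS} and $\Crc\ge\log(3/2)$. If the binary entropy $H_{\rm b}(p)$ is below $\log(3/2)$, we obtain
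\[
\kappa\ge\frac{\log(3/2)-H_{\rm b}(p)}{\log2-H_{\rm b}(p)}.
\]

The hypothesis $\Czu<C$ is also necessary for a linear price.

\begin{corollary}\label{cor:iff}
If $\Czu<C$, then in every moderate deviations regime $\epsilon_n^*(a,b)\to1$ whenever $0<a<\kappa b$. If $\Czu=C$, there is a moderate deviations regime in which $\epsilon_n^*(a,b)\to0$ for all $a,b>0$.
\end{corollary}

\subsection{Tightness With Respect to All Codes}
An {\em auxiliary receiver} is a kernel $\Gamma(z|x,y)$ into a finite set $\cZ$. It defines the channel $G(z|x):=\sum_yW(y|x)\Gamma(z|x,y)$, and we assume that every $z$ is reachable. For an input distribution $\pi$, let
\[
\pi_{YZ}(y,z):=\sum_x\pi(x)W(y|x)\Gamma(z|x,y),
\]
with marginals $\pi_Y$ and $\pi_Z$. Fix $P\in\Pi$ and put $R:=P_{YZ}$, so that $R_Y=Q$. Write
\begin{equation}
D_{YZ}(\pi):=D(\pi_{YZ}\|R),\qquad D_Y(\pi):=D(\pi_Y\|Q),\qquad D_Z(\pi):=D(\pi_Z\|R_Z).
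\end{equation}

\begin{definition}
The auxiliary receiver is {\em dominated} if the following hold for some $P\in\Pi$.
\begin{itemize}
\item[(D1)] If $R(y,z)>0$ and $G(z|x)>0$, then $x\leadsto y$.
\item[(D2)] There is $\lambda\in[0,1)$ such that, for all $\pi$, $D_{YZ}(\pi)$ is finite and
\[
D_{YZ}(\pi)-D_Y(\pi)\le\lambda\,[D_{YZ}(\pi)-D_Z(\pi)].
\]
\item[(D3)] $I(P',G)<C$ for every $P'\in\Pi$.
\end{itemize}
\end{definition}

Condition (D1) says that the auxiliary receiver rules out every input that the true receiver rules out. Condition (D2) says that $Z$ adds less to $Y$ than $Y$ adds to $Z$. The value $\lambda=0$ holds when $Z$ is a degraded version of $Y$. The excluded value $\lambda=1$ is the less noisy relation of K\"orner and Marton~\cite{KM} at the input $P$.

\begin{theorem}[Exact Tradeoff]\label{thm:exact}
Suppose that $W$ admits a dominated auxiliary receiver. Then Theorems~\ref{thm:md} and~\ref{thm:mixed} hold with $\kappa$ replaced by $1$. That is,
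\begin{equation}
-\frac n{g^2}\log\epsilon_n^*(a,b)\to\frac{(a-b)_+^2}{2V_{\min}}\qquad\text{and}\qquad\epsilon_n^*(a,b)\to\Psi(b-a) \label{eq:exact}
\end{equation}
in the moderate deviations and mixed regimes respectively.
\end{theorem}

Let $\bar W$ be the channel obtained from $W$ by merging outputs that are reachable from the same set of inputs.

\begin{corollary}\label{cor:examples}
The limits~\eqref{eq:exact} hold in each of the following cases.
\begin{itemize}
\item[(i)] $I(P,\bar W)<C$ for every $P\in\Pi$.
\item[(ii)] $\cX=\cY$ has $q\ge2$ letters, the graph that joins $x\ne x'$ when both $x\leadsto x'$ and $x'\leadsto x$ is connected, and $W(x|x)\ge1-\varepsilon_q$ for all $x$. Here $\varepsilon_q>0$ depends only on $q$.
\end{itemize}
\end{corollary}

Case (ii) includes the additive channel on $\mathbb Z_q$, $q\ge4$, whose noise takes the values $0,1,-1$ with probabilities $1-2p,p,p$, for small $p$. This channel has $\Czu>0$ and $\bar W=W$, so merging outputs gives nothing.

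Following Csisz\'ar and Narayan~\cite{CN}, say that $W$ {\em factorizes} on a set of inputs if, for $x$ in that set, $W(y|x)=A(x)B(y)$ whenever $x\leadsto y$. The next statement is a routine refinement of their result that $\Czu=C$ for such channels.

\begin{proposition}\label{prop:free}
If $W$ factorizes on the support of each $P\in\Pi$, then for every $b>0$ the limits~\eqref{eq:exact} hold with $b$ replaced by $0$ on the right-hand sides. They are attained by codes with $\eta=0$.
\end{proposition}

\begin{corollary}\label{cor:binary}
Suppose that $\Pi=\{P\}$ and that $\bar W$ factorizes on $\cX$. Both conditions hold for every binary-input channel. If $I(P,\bar W)<C$, then~\eqref{eq:exact} holds. Otherwise the conclusion of Proposition~\ref{prop:free} holds.
\end{corollary}

\subsection{Critical Lists}
The converses follow from two lemmas about short codes with nonuniform priors. A {\em list} of length $k$ is a finite set of messages $m$, with positive probabilities $\nu(m)$ and words $\bx_m\in\cX^k$ that need not be distinct. Let $J$ have law $\nu$, let $X=\bx_J$, and let $Y$ be the output of $W^k$. The posterior odds against the true message are
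\begin{equation}
\Lambda=\Lambda(J,Y):=\frac{\sum_{m\ne J}\nu(m)f^k(\bx_m,Y)}{\nu(J)f^k(X,Y)}.
\end{equation}
A sequence of lists with $k\to\infty$ is {\em $h$-critical} if the following hold, uniformly in $m$.
\begin{itemize}
\item[(L1)] $k^{2/3}\le h=o(k)$.
\item[(L2)] The distance from the type of $\bx_m$ to $\Pi$ tends to zero.
\item[(L3)] $\log\nu(m)+\sum_jd(x_{m,j})\le h+o(h)$.
\end{itemize}
Informally, the list operates at most $h$ nats below capacity.

\begin{lemma}\label{lem:general}
If $\Czu<C$ and $\sigma>1/\kappa$, then $\Pr[\Lambda<e^{-\sigma h}]\to0$ for every $h$-critical sequence.
\end{lemma}

\begin{lemma}\label{lem:dom}
If $W$ admits a dominated auxiliary receiver, the same conclusion holds for every $\sigma>1$.
\end{lemma}

\section{Proofs of the Main Results}\label{sec:proofs}
Put $s:=g\,(g/n)^{1/4}$. In both regimes $s=o(g)$, $s/(g^2/n)\to\infty$ and $s\ge n^{3/8}$ for large $n$.

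We use the following standard estimates. Let $\Sigma_n$ be a sum of at most $n$ independent, centered, uniformly bounded variables with total variance $n(V+o(1))$, where $V>0$. For fixed $w\in\mathbb R$,
\begin{equation}
-\frac n{g^2}\log\Pr[\Sigma_n\le-wg]\to\frac{(w)_+^2}{2V}\qquad\text{and}\qquad\Pr[\Sigma_n\le-wg]\to\Phi\Big(\frac{-w}{\sqrt V}\Big) \label{eq:tails}
\end{equation}
in the moderate deviations and mixed regimes respectively. The second limit is the central limit theorem. The first follows from the G\"artner--Ellis theorem~\cite[Thm.~2.3.6]{DZ}, because $\log\E e^{t(g/n)\Sigma_n}=(t^2V/2+o(1))g^2/n$.

\subsection{Direct Parts of Theorems~\ref{thm:md} and~\ref{thm:mixed}}
Take $M=\lceil e^{nC-ag}\rceil$ and draw the codewords independently from $P^n$, with $P\in\Pi$. As in~\cite{HT}, decode to $m$ if it is the only message with $f^n(\bx_m,\by)\ge Me^{bg+s}$. A codeword that was not sent passes this test with probability at most $e^{-bg-s}/M$. Hence
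\[
\E\eta\le e^{-bg-s},\qquad\E\epsilon\le p_n+e^{-bg-s},\qquad p_n:=\Pr[f^n(X,Y)<Me^{bg+s}].
\]
Some code therefore has $\epsilon+e^{bg}\eta\le p_n+2e^{-s}$. If the right-hand side is at most one, this code has $\eta\le e^{-bg}$. Otherwise we use the decoder that always erases. In either case $\epsilon_n^*(a,b)\le p_n+2e^{-s}$. Now apply~\eqref{eq:tails}, with $P$ attaining $V_{\min}$ if $a\ge b$ and $V_{\max}$ if $a<b$. \qed

\subsection{Converse Parts of Theorems~\ref{thm:md}, \ref{thm:mixed} and~\ref{thm:exact}}\label{sec:conv}
When $\kappa=0$, the converses in Theorems~\ref{thm:md} and~\ref{thm:mixed} are those for codes without erasures~\cite{AW,PV,Hayashi,PPV}. Otherwise fix $\sigma$ as in Lemma~\ref{lem:general} or, for Theorem~\ref{thm:exact}, as in Lemma~\ref{lem:dom}. Fix $0<u<b/\sigma$ and put
\[
h:=ug,\qquad k:=\big\lceil g\min\{\log g,\sqrt{n/g}\}\big\rceil.
\]
Then (L1) holds for large $n$, and $k=o(n)$. Consider any codes with $M\ge e^{nC-ag}$ and $\eta\le e^{-bg}$. Let $J$ be the uniform message, $X=\bx_J$, and $Y$ the output.

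{\em Step 1 (Types):} By the method of types~\cite{CK}, the probability that a codeword of type $P$ is sent and decoded correctly is at most
\[
\exp\Big(-n\min_V\Big[D(V\|W|P)+\big(\tfrac1n\log M-I(P,V)\big)_+\Big]+O(\log n)\Big).
\]
For fixed $\delta>0$ and large $n$, compactness shows that the minimum is bounded away from zero over all $P$ at distance at least $\delta$ from $\Pi$. Since $g=o(n)$, there is a sequence $\delta_n\to0$ with the following property. Call a message {\em good} if its type is within $\delta_n$ of $\Pi$. Then
\begin{equation}
\Pr[J\text{ is not good},\ Y\in\cD_J]\le e^{-g}. \label{eq:notgood}
\end{equation}
Let $\gamma$ be the fraction of good messages.

The type of a word on a uniformly random $k$-set of coordinates is within $k^{-1/4}$ of its overall type with probability $1-O(k^{-1/2})$. So we can fix a $k$-set $T$ for which this holds for all but an $o(1)$ fraction of the good messages. Let $\mathcal M$ be the set of good messages for which it holds.

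{\em Step 2 (The Critical Event):} Define
\begin{equation}
E:=\Big\{J\in\mathcal M,\ \ \sum_{j\notin T}\imath(X_j,Y_j)+\sum_{j\in T}d(X_j)\le\log M+h\Big\}.
\end{equation}
Let $q_n$ be the minimum, over input words $\bx$ with type within $\delta_n$ of $\Pi$, of
\[
\Pr\Big[\sum_{j\notin T}\big(\imath(x_j,Y_j)-d(x_j)\big)\le(u-a)g\ \Big|\ X=\bx\Big].
\]
Since $d\le C$, we have $\Pr[E]\ge(1-o(1))\gamma q_n$.

The event $E$ depends only on $(J,Y_{T^c})$. For a value $\by'$ of $Y_{T^c}$, put
\[
w(m):=\frac1M f^{n-k}(\bx_{m,T^c},\by')\,\one\{E\text{ holds at }(m,\by')\},\qquad\Omega(\by'):=\sum_mw(m).
\]
Then $\Pr[E,\,Y_{T^c}=\by']=Q^{n-k}(\by')\,\Omega(\by')$, and so
\begin{equation}
\Pr[E,\ \Omega(Y_{T^c})<e^{-s}]\le e^{-s}. \label{eq:norm}
\end{equation}
Given $E$ and $\by'$, the message has law $\nu=w/\Omega(\by')$, and $Y_T$ is the output of $W^k$ on $\bx_{J,T}$. This is a list of length $k$. If $\Omega(\by')\ge e^{-s}$, the definition of $E$ gives
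\[
\log\nu(m)+\sum_{j\in T}d(x_{m,j})\le h+s.
\]
Any sequence of such lists is therefore $h$-critical. Applying the lemma to the worst $\by'$ for each $n$, we find that $\Lambda\ge e^{-\sigma h}$ with conditional probability $1-o(1)$, uniformly in these $\by'$.

{\em Step 3 (Back to the Code):} Let $\Lambda_n:=\sum_{m\ne J}W^n(Y|\bx_m)/W^n(Y|\bx_J)$. On $E$ we have $\Lambda_n\ge\Lambda$, because the list only omits terms of this sum. Also $\eta\ge\E[\Lambda_n\one\{Y\in\cD_J\}]$, so
\[
\Pr[Y\in\cD_J,\ \Lambda_n\ge e^{-\sigma h}]\le e^{-(b-\sigma u)g}.
\]
Combining this with~\eqref{eq:notgood} and~\eqref{eq:norm}, for large $n$,
\begin{align}
\epsilon&\ge(1-\gamma)-e^{-g}+(1-o(1))\gamma q_n-e^{-s}-e^{-(b-\sigma u)g}\notag\\
&\ge(1-o(1))q_n-3e^{-s}. \label{eq:main}
\end{align}

The sum that defines $q_n$ has variance between $n(V_{\min}-o(1))$ and $n(V_{\max}+o(1))$. Apply~\eqref{eq:tails} along subsequences on which the normalized variance converges. In the two regimes this gives, respectively,
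\[
\limsup_{n\to\infty}-\frac n{g^2}\log q_n\le\frac{(a-u)_+^2}{2V_{\min}},\qquad\liminf_{n\to\infty}q_n\ge\Psi(u-a).
\]
In particular $e^{-s}=o(q_n)$. Let $u\uparrow b/\sigma$, and then let $\sigma$ decrease to $1/\kappa$ or to $1$. \qed

\subsection{A Comparison Lemma}
Both list lemmas are proved by constructing a second message $J'$ that differs from $J$ and is not too concentrated.

\begin{lemma}\label{lem:compare}
For an $h$-critical sequence, let $J'$ be a random message and $F$ an event, defined jointly with $(J,Y)$. Suppose that, for a constant $\zeta$ and all $m$,
\begin{equation}
\Pr[F,\ J'=m\,|\,J,Y]\le e^{\zeta h}\,\nu(m)f^k(\bx_m,Y). \label{eq:compare}
\end{equation}
If $\sigma>1+\zeta$, then $\Pr[\Lambda<e^{-\sigma h}]\le\Pr[F^c]+\Pr[F,\ J'=J]+o(1)$.
\end{lemma}

\begin{proof}
Summing over $m\ne J$ gives
\[
\Pr[F,\ J'\ne J\,|\,J,Y]\le e^{\zeta h}\,\Lambda\,\nu(J)f^k(X,Y).
\]
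Given $J$, the variable $\log f^k(X,Y)$ has mean $\sum_jd(X_j)$ and variance $O(k)=o(h^2)$. By (L3), $\nu(J)f^k(X,Y)\le e^{h+o(h)}$ w.h.p. On this event, the right-hand side above is $o(1)$ whenever $\Lambda<e^{-\sigma h}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:general}}
Fix $r\in(\Czu,C)$, $\tau>1/(C-r)$, a centered function $\beta$, and a small $\delta>0$. Write $\alpha=\alpha_\beta$, $K=K_\beta$ and $\alpha_0=\min_{P\in\Pi}\sum_xP(x)\alpha(x)$. For $x\leadsto y$ put
\[
\xi(x,y):=\frac{K(y|x)}{W(y|x)}-1.
\]
This function is bounded and has mean zero under $W(\cdot|x)$. Constants in $O(\delta)$ below depend only on $r$ and $\tau$.

{\em Step 1 (The Competitor):} Let $\theta:=\tau h/k$, which tends to zero. Form $S$ by including each coordinate with probability $\theta$, independently of everything else. Call $m$ {\em regular} if $\bx_{m,S^c}\leadsto Y_{S^c}$ and
\[
|S|\le(1+\delta)\tau h,\qquad\sum_{j\notin S}\xi(x_{m,j},Y_j)\le\delta k,\qquad\sum_{j\in S}\alpha(x_{m,j})\ge(\alpha_0-\delta)\tau h.
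\]
This property is determined by $(m,S,Y_{S^c})$. Put
\[
w(m):=\nu(m)\,\one\{m\text{ regular}\}\prod_{j\notin S}f(x_{m,j},Y_j),\qquad\Omega:=\sum_mw(m),\qquad\tilde\nu:=w/\Omega.
\]
Given $(S,Y_{S^c})$ and the event that $J$ is regular, $J$ has law $\tilde\nu$, and $Y_S$ is the channel output on $\bx_{J,S}$. Let $N:=\{m:\bx_{m,S}\leadsto Y_S\}$. If $J$ is regular, draw $J'$ from $\tilde\nu(\cdot|N)$. Otherwise put $J'=J$.

Let $F$ be the event that $J$ is regular and
\[
\Omega\ge e^{-\delta h},\qquad\tilde\nu(N)\ge e^{-r|S|},\qquad\sum_{j\in S}\beta(Y_j)\ge-\delta h.
\]
We claim that $\Pr[F]\to1$. Regularity of $J$ and the last inequality hold w.h.p.\ by (L2) and Chebyshev's inequality; for the last one we use $PW=Q$ for $P\in\Pi$. The first inequality follows as in~\eqref{eq:norm}. The second follows from Lemma~\ref{lem:strong} in Appendix~\ref{app:strong}, applied conditionally to the law of $\bx_{J,S}$, since $|S|\to\infty$ in probability.

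On $F$ we have
\begin{equation}
\Pr[J'=m\,|\,J,Y,S]\le e^{(r\tau+O(\delta))h}\,w(m)\,\one\{m\in N\}. \label{eq:kernel}
\end{equation}

{\em Step 2 (The Competitor Is Wrong):} Given $J$, the sum $\sum_{j\notin S}\imath(X_j,Y_j)$ has variance $O(k)$. By (L2), its mean is
\[
(1-\theta)\sum_jd(X_j)=\sum_jd(X_j)-\tau Ch+o(h).
\]
By (L3), $w(J)\le e^{(1-\tau C+o(1))h}$ w.h.p. Since $\tau(C-r)>1$, \eqref{eq:kernel} gives $\Pr[F,\ J'=J]\to0$ when $\delta$ is small enough.

{\em Step 3 (Averaging over $S$):} Suppose that $F$ holds and that $m\in N$ is regular. Then $\bx_m\leadsto Y$, and
\[
\prod_{j\in S}\frac{K(Y_j|x_{m,j})}{Q(Y_j)}\ge e^{(\alpha_0\tau-O(\delta))h}.
\]
Moreover, since $|S|=o(k)$, for large $k$ we have
\begin{equation}
\sum_{j=1}^k\xi(x_{m,j},Y_j)\le2\delta k. \label{eq:typ}
\end{equation}
Condition~\eqref{eq:typ} does not involve $S$. So $\Pr[F,\ J'=m|J,Y]$ vanishes unless $\bx_m\leadsto Y$ and~\eqref{eq:typ} holds. In that case, by~\eqref{eq:kernel},
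\begin{align}
\Pr[F,\ J'=m\,|\,J,Y]&\le e^{((r-\alpha_0)\tau+O(\delta))h}\,\nu(m)\,\E_S\Big[\prod_{j\notin S}f(x_{m,j},Y_j)\prod_{j\in S}\frac{K(Y_j|x_{m,j})}{Q(Y_j)}\Big]\notag\\
&=e^{((r-\alpha_0)\tau+O(\delta))h}\,\nu(m)f^k(\bx_m,Y)\prod_{j=1}^k\big(1+\theta\xi(x_{m,j},Y_j)\big).
\end{align}
By~\eqref{eq:typ}, the last product is at most $e^{2\delta\tau h}$. Thus~\eqref{eq:compare} holds with $\zeta=(r-\alpha_0)\tau+O(\delta)$.

By choosing $r$, $\beta$ and $\tau$ near their limits, and then $\delta$ small, we can make $1+\zeta$ arbitrarily close to
\[
1+\frac{\Czu-\Crc}{C-\Czu}=\frac1\kappa.
\]
Lemma~\ref{lem:compare} completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:dom}}
We first note two consequences of the definition. By (D2), for every $\pi$,
\begin{equation}
0\le(D_{YZ}-D_Y)+(D_{YZ}-D_Z)\le\frac2{1-\lambda}\,(D_Y-D_Z). \label{eq:slack}
\end{equation}
In particular, each $P'\in\Pi$ has $D_Z(P')=0$, so that $\sum_xP'(x)D(G(\cdot|x)\|R_Z)=I(P',G)$. By (D3) and compactness,
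\[
\Delta:=C-\max_{P'\in\Pi}I(P',G)>0.
\]
Take $\cZ$ disjoint from $\cY$, and extend $f$ by $f(x,z):=G(z|x)/R_Z(z)$.

Suppose, for a contradiction, that $\Pr[\Lambda<e^{-\sigma h}]\ge2p>0$ along a subsequence. Fix $0<\delta<\min\{1,(\sigma-1)/2\}$.

{\em Step 1 (Expurgation):} The sets $\cA_m:=\{\by:\bx_m\leadsto\by,\ \Lambda(m,\by)<e^{-\sigma h}\}$ are disjoint. The messages with $W^k(\cA_m|\bx_m)\ge p$ have total mass at least $p$. Keep only these and renormalize $\nu$. The new lists are still $h$-critical, and $\Lambda$ can only decrease. Therefore
\begin{equation}
\Pr[\Lambda<e^{-\sigma h}]\ge p. \label{eq:contra}
\end{equation}
At most $|\cY|^k$ messages remain. By the bounded differences inequality, $Y$ lies within Hamming distance $\sqrt k\log k$ of $\cA_J$ with probability at least $1-k^{-2}$, for large $k$. Each output is this close to at most $\exp(O(\sqrt k\log^2k))$ of the disjoint sets $\cA_m$. Fano's inequality for lists and (L1) now give $H(J|Y)=o(h)$.

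{\em Step 2 (Choosing the Observation):} For $\theta\in[0,1]$, form $S$ by including each coordinate independently with probability $\theta$. Let $\tY_j=Y_j$ for $j\notin S$, and draw $\tY_j$ from $\Gamma(\cdot|X_j,Y_j)$ for $j\in S$. Thus $\tY$ reveals $S$. Let $R_\theta$ be the distribution equal to $(1-\theta)Q$ on $\cY$ and to $\theta R_Z$ on $\cZ$. The law of $\tY$ given $J=m$ has density $f^k(\bx_m,\cdot)$ with respect to $R_\theta^k$.

We also reveal a few input symbols. Let $L:=\lceil\log k\rceil$, let $\ell$ be uniform on $\{0,\dots,L-1\}$, and let $t_1,t_2,\dots$ be uniform coordinates, all independent of everything else. Put $U:=(t_1,X_{t_1},\dots,t_\ell,X_{t_\ell})$. For every $\theta$,
\begin{equation}
\frac1{k^2}\sum_{i,j}I(X_i;X_j|\tY,U)\le\frac{\log|\cX|}L. \label{eq:pin}
\end{equation}
This is the pinning lemma~\cite{Montanari,RT}. To prove it, let $H_l$ be the conditional entropy of $X_i$ given $\tY$ and the first $l$ revealed pairs, averaged over $i$. The left-hand side of~\eqref{eq:pin} equals $L^{-1}\sum_{l<L}(H_l-H_{l+1})$, which telescopes.

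Let $\Theta(\theta):=D(P_{\tY|U}\|R_\theta^k|P_U)\ge0$. By (L3) and Step 1, for large $k$,
\begin{align*}
\Theta(0)&=\E\sum_jd(X_j)-I(J;Y|U)\\
&\le\E\sum_jd(X_j)-H(J)+L\log|\cX|+H(J|Y)\le2h.
\end{align*}
Let $\pi_j$ be the conditional law of $X_j$ given $U$ and $(\tY_i)_{i\ne j}$. Give coordinate $j$ its own parameter $\theta_j$. By the chain rule, $\Theta$ equals $\E[(1-\theta_j)D_Y(\pi_j)+\theta_jD_Z(\pi_j)]$ plus a term that does not depend on $\theta_j$. The law of $\pi_j$ does not depend on $\theta_j$ either. Hence
\[
-\Theta'(\theta)=\rho(\theta):=\sum_j\E\big[D_Y(\pi_j)-D_Z(\pi_j)\big]\ge0,\qquad\int_0^1\rho(\theta)\,d\theta\le2h.
\]
Fix a constant $B>1$ and let $\theta_0:=2h/(k\Delta)$. Since $\int_{\theta_0}^{B\theta_0}d\theta/\theta=\log B$, we can fix $\theta\in[\theta_0,B\theta_0]$ with
\begin{equation}
\theta\rho(\theta)\le\frac{2h}{\log B}. \label{eq:area}
\end{equation}
Note that $\theta\to0$ and $\theta k=O(h)$.

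{\em Step 3 (The Competitor):} Given $(\tY,U)$, draw $J'$ independently from the posterior law of $J$, and put $X'=\bx_{J'}$. Let $\Omega$ be the sum of $\nu(m)f^k(\bx_m,\tY)$ over the messages that agree with $U$. Then
\begin{equation}
\Pr[J'=m\,|\,\tY,U]\le\nu(m)f^k(\bx_m,\tY)/\Omega. \label{eq:post}
\end{equation}
As in~\eqref{eq:norm}, after summing over the revealed symbols, $\Pr[\Omega<e^{-\delta h}]\le|\cX|^Le^{-\delta h}\to0$.

Given $J$, the variable $\log[\nu(J)f^k(X,\tY)]$ has variance $O(k)$. By (L2) and (L3), its mean is at most
\[
h+o(h)-\theta k(\Delta-o(1))\le-h+o(h).
\]
Since $\delta<1$, \eqref{eq:post} gives $\Pr[J'=J]\to0$.

For $x\leadsto y$ and $x'\leadsto y$, define
\[
\xi(x,y,x'):=\sum_z\Gamma(z|x,y)\frac{f(x',z)}{f(x',y)}-1.
\]
If $x\leadsto y$ and $\Gamma(z|x,y)>0$, then $R(y,z)>0$ by the finiteness in (D2). So by (D1), $f^k(\bx_m,\tY)>0$ implies $\bx_m\leadsto Y$. In particular $X'\leadsto Y$ almost surely. For $\bx_m\leadsto Y$,
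\[
\E\big[f^k(\bx_m,\tY)\,\big|\,J,Y\big]=f^k(\bx_m,Y)\prod_j\big(1+\theta\xi(X_j,Y_j,x_{m,j})\big).
\]
Together with~\eqref{eq:post}, this shows that~\eqref{eq:compare} holds with $\zeta=2\delta$ and
\[
F:=\Big\{\Omega\ge e^{-\delta h},\ \ \theta\sum_j\xi(X_j,Y_j,X_j')\le\delta h\Big\}.
\]
By Lemma~\ref{lem:compare} and~\eqref{eq:contra},
\begin{equation}
p\le\Pr\Big[\theta\sum_j\xi(X_j,Y_j,X'_j)>\delta h\Big]+o(1). \label{eq:goal}
\end{equation}

{\em Step 4 (Bounding the Probability in~\eqref{eq:goal}):} The coordinates in $S$ contribute $O(\theta|S|)$, whose mean is $O(\theta^2k)=o(h)$. For the others, write $\xi=\xi_1+\xi_2$ with
\begin{align*}
\xi_1(y,x')&:=\sum_zR(z|y)\frac{f(x',z)}{f(x',y)}-1,\\
\xi_2(x,y,x')&:=\sum_z\big[\Gamma(z|x,y)-R(z|y)\big]\frac{f(x',z)}{f(x',y)}.
\end{align*}
By (D1), for every $x'$,
\[
\sum_{y:\,x'\leadsto y}W(y|x')\,\xi_1(y,x')=\sum_{y,z}R(y,z)f(x',z)-1=0.
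\]
The pair $(J',\tY)$ has the same law as $(J,\tY)$. Hence $\sum_{j\notin S}\xi_1(Y_j,X_j')$ has mean zero and variance $O(k)$, and it is negligible.

It remains to treat $\Xi:=\sum_{j\notin S}\xi_2(X_j,Y_j,X'_j)$. Given $(\tY,U)$, the words $X$ and $X'$ are independent and identically distributed, and $Y_j$ is known for $j\notin S$. The conditional covariance of terms $i$ and $j$ is therefore at most a constant times the $\ell_1$ distance between the conditional law of $(X_i,X_j)$ and the product of its marginals. By Pinsker's inequality and~\eqref{eq:pin},
\[
\E\,\mathrm{Var}(\Xi\,|\,\tY,U)=O(k^2/\sqrt L)=o(k^2).
\]
Since $\theta k=O(h)$, we conclude that $\theta(\Xi-\E[\Xi|\tY,U])/h\to0$ in probability.

Next we bound the conditional mean. Fix $j\notin S$ and write $\pi=\pi_j$ and $y=Y_j$. Both $X_j$ and $X_j'$ have the conditional law $\pi(x)W(y|x)/\pi_Y(y)$. On the support of $R$, put
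\[
u_0^2:=\frac{\pi_{YZ}(y,z)}{R(y,z)},\qquad u_1^2:=\frac{\pi_Y(y)}{Q(y)},\qquad u_2^2:=\frac{\pi_Z(z)}{R_Z(z)},
\]
with $u_0,u_1,u_2\ge0$. Let $\pi(z|y):=\pi_{YZ}(y,z)/\pi_Y(y)$. By (D1), the conditional mean of the $j$th term is
\[
\mu(\pi,y)=\sum_z\big[\pi(z|y)-R(z|y)\big]\frac{u_2^2}{u_1^2}.
\]
The brackets sum to zero, so
\begin{equation}
\pi_Y(y)\,\mu(\pi,y)=\sum_zR(y,z)\Big(\frac{u_0^2}{u_1^2}-1\Big)\big(u_2^2-u_1^2\big). \label{eq:mu}
\end{equation}
Let $c_0^2$ be the maximum of $1/R(z|y)$ on the support of $R$, so that $u_0/u_1\le c_0$ and $c_0\ge1$. With $\omega:=|u_0-u_1|+|u_0-u_2|$,
\[
\Big|\frac{u_0^2}{u_1^2}-1\Big|\le(c_0+1)\min\Big\{c_0,\frac\omega{u_1}\Big\},\qquad|u_2^2-u_1^2|\le\omega(2u_1+\omega).
\]
The product of these two quantities is at most $(c_0+1)(c_0+2)\,\omega^2$. Squared Hellinger distance is at most relative entropy, so
\[
\sum_{y,z}R(y,z)(u_0-u_1)^2\le D_{YZ}(\pi)-D_Y(\pi),\qquad\sum_{y,z}R(y,z)(u_0-u_2)^2\le D_{YZ}(\pi)-D_Z(\pi).
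\]
By~\eqref{eq:mu} and~\eqref{eq:slack}, there is a constant $c_1$, depending only on $R$ and $\lambda$, such that
\[
\sum_{y:\,\pi_Y(y)>0}\pi_Y(y)\,|\mu(\pi,y)|\le c_1\big[D_Y(\pi)-D_Z(\pi)\big].
\]
Given $\pi_j$ and $j\notin S$, the output $Y_j$ has law $\pi_jW$. Thus~\eqref{eq:area} yields
\[
\theta\,\E\big|\E[\Xi\,|\,\tY,U]\big|\le c_1\theta\rho(\theta)\le\frac{2c_1h}{\log B}.
\]
By Markov's inequality, the right-hand side of~\eqref{eq:goal} is at most $4c_1/(\delta\log B)+o(1)$. This is less than $p$ when $B$ is large enough, a contradiction. \qed

\subsection{Proofs of Proposition~\ref{prop:free} and the Corollaries}
\begin{proof}[Proof of Corollary~\ref{cor:iff}]
If $a<\kappa b$, we can take $u>a$ in Section~\ref{sec:conv}. Then $q_n\to1$ by Chebyshev's inequality, and~\eqref{eq:main} gives the first claim. If $\Czu=C$, a diagonal argument gives codes with $\eta=0$, $\epsilon\to0$ and $\log M\ge nC-r_n$, where $\sqrt n\le r_n=o(n)$. Take $g_n=\sqrt{nr_n}$.
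\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
For (i), let $Z$ be the set $\{x:x\leadsto Y\}$. Then $G=\bar W$, (D1) is immediate, (D2) holds with $\lambda=0$, and (D3) is the hypothesis. A dominated receiver for (ii) is constructed in Appendix~\ref{app:low}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:free}]
The converse is the one for codes without erasures. For the direct part, let $P\in\Pi$ attain $V_{\min}$ if $a\ge0$ and $V_{\max}$ otherwise. Let $P_n$ be an $n$-type within $O(1/n)$ of $P$ and supported in the support of $P$. Draw $M=\lceil e^{nC-ag}\rceil$ codewords uniformly from its type class. Decode only when exactly one codeword can produce the output, so that $\eta=0$.

By factorization, all words of type $P_n$ that can produce $\by$ give it the same likelihood. Hence, if $\bx\leadsto\by$, an independent codeword $X'$ satisfies
\[
\Pr[X'\leadsto\by]=\frac{\E\,W^n(\by|X')}{W^n(\by|\bx)}\le(n+1)^{|\cX|}\frac{(P_nW)^n(\by)}{W^n(\by|\bx)}\le\frac{O(n^{|\cX|})}{f^n(\bx,\by)}.
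\]
Therefore $\E\epsilon\le\Pr[f^n(X,Y)\le Me^s]+O(n^{|\cX|})e^{-s}$, and~\eqref{eq:tails} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:binary}]
If $I(P,\bar W)<C$, apply Corollary~\ref{cor:examples}(i). Otherwise the data processing inequality holds with equality. Writing $\bar y$ for the class of $y$, this means that $W(y|x)=\bar W(\bar y|x)Q(y)/Q(\bar y)$ for $x$ in the support of $P$. So $W$ factorizes there, and Proposition~\ref{prop:free} applies.

For binary inputs, $C>0$ makes $I(\cdot,W)$ strictly concave, so $P$ is unique. The channel $\bar W$ has at most one output that is reachable from both inputs, so it factorizes.
\end{proof}

\section{Conclusion and Future Work}\label{sec:concl}
We proved a converse to the direct results of Hayashi and Tan that applies to all codes and all patterns of zeros. It shows that error detection has a linear price throughout the moderate deviations regime precisely when $\Czu<C$. Under a single-letter domination condition, their tradeoff is exactly optimal. Two questions remain open.
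\begin{enumerate}
\item We conjecture that~\eqref{eq:exact} holds whenever $\Czu<C$. When $\Crc<\Czu$ and no dominated receiver exists, we have only shown that the price lies between $\kappa$ and $1$. The loss arises because the competitor in Lemma~\ref{lem:general} is guaranteed only the mass allowed by $\Czu$, while averaging over the hidden set recovers only $\Crc$.
\item When $\Czu=C$, Corollary~\ref{cor:iff} shows that the price vanishes in some moderate deviations regime. Unless Proposition~\ref{prop:free} applies, we do not know the tradeoff at a prescribed scale $g_n=n^{1-t}$.
\end{enumerate}

\appendices
\section{A High-Probability Form of Forney's Bound}\label{app:strong}
The following lemma turns the expectation in~\eqref{eq:forney} into a tail bound. Its proof is an application of the coalition argument of~\cite{KKL}, and we make no claim of novelty for it.

We use a theorem of Bourgain, Kahn, Kalai, Katznelson and Linial~\cite{BKKKL}. There is an absolute constant $c>0$ with the following property. Let $\cA$ be a subset of a product of $k$ finite probability spaces, with measure in $[p,1-p]$. Then there is a coordinate such that a random fiber in that direction meets both $\cA$ and its complement with probability at least $cp(\log k)/k$.

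\begin{lemma}\label{lem:strong}
Let $r>\Czu$. For a distribution $\nu$ on $\cX^k$, let $Y$ have law $\nu W^k$. Then
\[
\lim_{k\to\infty}\ \sup_\nu\ \Pr\big[\nu(\cN(Y))<e^{-kr}\big]=0.
\]
\end{lemma}

\begin{proof}
Suppose that the probability is at least $2p$ for some $\nu$ and infinitely many $k$. We may take $p>0$ so small that $(1-p)r>\Czu$. Let $\cA:=\{\by:\nu(\cN(\by))<e^{-kr}\}$. The words $\bx$ with $W^k(\cA|\bx)\ge p$ have $\nu$-mass at least $p$.

Fix such a word and work in the product space $\{\by:\bx\leadsto\by\}$ with the measure $W^k(\cdot|\bx)$. As long as the current set has measure at most $1-p$, choose a coordinate given by the theorem above, and add all fibers in that direction that meet the set. Each step increases the measure by at least $w_{\min}\,cp(\log k)/k$, where $w_{\min}$ is the smallest positive entry of $W$. So the process stops after $O(k/\log k)$ steps. Let $T(\bx)$ be the set of chosen coordinates. With probability at least $1-p$ given $\bx$, the output $Y$ can be changed on $T(\bx)$ into some $Y'\in\cA$ with $\bx\leadsto Y'$.

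The pair $(T(\bx),\bx_{T(\bx)})$ takes $e^{o(k)}$ values. Hence it is constant on a set $\mathcal B$ of these words with $\nu(\mathcal B)\ge e^{-o(k)}$. Suppose that a word of $\mathcal B$ is sent and that $Y'$ exists. All words of $\mathcal B$ agree with the transmitted word on the coordinates that were changed, so $\mathcal B\cap\cN(Y)\subset\cN(Y')$. Thus, under the input law $\nu':=\nu(\cdot|\mathcal B)$,
\[
\E\big[-\log\nu'(\cN(Y))\big]\ge(1-p)\big(kr-o(k)\big).
\]
This contradicts~\eqref{eq:forney} for large $k$.
\end{proof}

\section{A Dominated Receiver for Low-Noise Channels}\label{app:low}
Consider the setting of Corollary~\ref{cor:examples}(ii), with $W(x|x)\ge1-\varepsilon$. All estimates below are uniform over such channels for fixed $q$. As $\varepsilon\to0$ we have $C\to\log q$. Since $H(P)\ge C$ for $P\in\Pi$, we may assume that $P(x)\ge1/(2q)$ for all $x$, and that $\varepsilon\le1/2$.

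Choose an edge $e$ of the graph uniformly at random. Let $Z=e$ if both $X$ and $Y$ belong to $e$, and let $Z=(e,X,Y)$ otherwise. Condition (D1) holds, because $x\leadsto y$ for all $x,y\in e$, and because the other values of $Z$ reveal both $X$ and $Y$.

Fix $\pi$ and put
\[
\phi:=\pi/P,\qquad\omega:=\max_x|\phi(x)-1|,\qquad\psi(t):=t\log t-t+1.
\]
With expectations taken under the input law $P$,
\[
D_X:=D(\pi\|P)=\E\psi(\phi(X)),\qquad D_Y=\E\psi\big(\E[\phi(X)|Y]\big),\qquad D_Z=\E\psi\big(\E[\phi(X)|Z]\big).
\]
We have $0\le\phi\le2q$, $\psi''\ge1/(2q)$ on $(0,2q]$, and $\psi(t)\le(t-1)^2$. Hence $\omega^2/(8q^2)\le D_X\le\omega^2$.

For each edge $e$ and each $x\in e$, the event $\{Z=e,\,X=x\}$ has probability at least $1/(4q^3)$. Strong convexity of $\psi$ and connectivity of the graph give constants $c',c>0$, depending only on $q$, such that
\begin{equation}
D_X-D_Z\ge\frac1{4q}\,\E\,\mathrm{Var}(\phi(X)|Z)\ge c'\sum_{\{x,x'\}\text{ an edge}}\big(\phi(x)-\phi(x')\big)^2\ge cD_X. \label{eq:lowZ}
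\end{equation}

On the other hand, $\E[\phi(X)|Y=y]=\phi(y)+O(\varepsilon\omega)$, and the laws of $X$ and $Y$ differ by $O(\varepsilon)$. If $\omega\le1/2$, then $|\psi'|=O(\omega)$ on the relevant interval, and so $D_X-D_Y=O(\varepsilon\omega^2)$. If $\omega>1/2$, uniform continuity of $\psi$ on $[0,2q]$ gives $D_X-D_Y=o(1)$ as $\varepsilon\to0$. In both cases, for all sufficiently small $\varepsilon$,
\begin{equation}
D_X-D_Y\le\tfrac c2D_X. \label{eq:lowY}
\end{equation}

Since $D_{YZ}\le D_X<\infty$, \eqref{eq:lowZ} and~\eqref{eq:lowY} give
\[
D_Y-D_Z\ge\tfrac c2D_X\ge\tfrac c2(D_{YZ}-D_Z).
\]
This is (D2) with $\lambda=1-c/2$. It also shows that $D_Y(\pi)>0$ for $\pi\ne P$, so $\Pi=\{P\}$. Finally, applying $D_Y-D_Z\ge\frac c2D_X$ to point masses and averaging under $P$ gives $C-I(P,G)\ge\frac c2H(P)>0$. This is (D3). \qed

\begin{thebibliography}{99}
\bibitem{Forney} G.~D. Forney, ``Exponential error bounds for erasure, list, and decision feedback schemes,'' {\em IEEE Trans. Inf. Theory}, vol.~14, 1968.
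\bibitem{TM} V.~Y.~F. Tan and P.~Moulin, ``Fixed error asymptotics for erasure and list decoding,'' arXiv:1402.4881.
\bibitem{Strassen} V.~Strassen, ``Asymptotische Absch\"atzungen in Shannons Informationstheorie,'' in {\em Trans. Third Prague Conf. Inf. Theory}, 1962.
\bibitem{Hayashi} M.~Hayashi, ``Information spectrum approach to second-order coding rate in channel coding,'' {\em IEEE Trans. Inf. Theory}, vol.~55, 2009.
\bibitem{PPV} Y.~Polyanskiy, H.~V. Poor, and S.~Verd\'u, ``Channel coding rate in the finite blocklength regime,'' {\em IEEE Trans. Inf. Theory}, vol.~56, 2010.
\bibitem{HT} M.~Hayashi and V.~Y.~F. Tan, ``Asymmetric evaluations of erasure and undetected error probabilities,'' {\em IEEE Trans. Inf. Theory}, vol.~61, 2015. arXiv:1407.0142.
\bibitem{Sauter} A.~Sauter, A.~O. Kislal, G.~Durisi, G.~Liva, B.~Matuz, and E.~G. Str\"om, ``Undetected error probability in the short blocklength regime: Approaching finite-blocklength bounds with polar codes,'' arXiv:2503.02782.
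\bibitem{EF} N.~Elkayam and M.~Feder, ``One-shot information theory via the pairwise error probability: Lossy, joint source-channel, erasure, and multiuser coding,'' arXiv:2608.15169.
\bibitem{Telatar} \.I.~E. Telatar, ``Multi-access communications with decision feedback decoding,'' Ph.D. dissertation, MIT, 1992.
\bibitem{CN} I.~Csisz\'ar and P.~Narayan, ``Channel capacity for a given decoding metric,'' {\em IEEE Trans. Inf. Theory}, vol.~41, 1995.
\bibitem{ACZ} R.~Ahlswede, N.~Cai, and Z.~Zhang, ``Erasure, list, and detection zero-error capacities for low noise and a relation to identification,'' {\em IEEE Trans. Inf. Theory}, vol.~42, 1996.
\bibitem{BLS} C.~Bunte, A.~Lapidoth, and A.~Samorodnitsky, ``The zero-undetected-error capacity approaches the Sperner capacity,'' {\em IEEE Trans. Inf. Theory}, vol.~60, 2014. arXiv:1309.4930.
\bibitem{NZ} B.~Nakibo\u{g}lu and L.~Zheng, ``Errors-and-erasures decoding for block codes with feedback,'' {\em IEEE Trans. Inf. Theory}, vol.~58, 2012.
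\bibitem{SGB} C.~E. Shannon, R.~G. Gallager, and E.~R. Berlekamp, ``Lower bounds to error probability for coding on discrete memoryless channels, I,'' {\em Inf. Control}, vol.~10, 1967.
\bibitem{KG} E.~Asadi Kangarshahi and A.~Guill\'en i F\`abregas, ``A single-letter upper bound to the mismatch capacity,'' arXiv:2004.01785.
\bibitem{SB} A.~Somekh-Baruch, ``A single-letter upper bound on the mismatch capacity via multicast transmission,'' arXiv:2007.14322.
\bibitem{MMRU} C.~M\'easson, A.~Montanari, T.~Richardson, and R.~Urbanke, ``The generalized area theorem and some of its consequences,'' {\em IEEE Trans. Inf. Theory}, vol.~55, 2009.
\bibitem{Montanari} A.~Montanari, ``Estimating random variables from random sparse observations,'' {\em Eur. Trans. Telecommun.}, vol.~19, 2008.
\bibitem{RT} P.~Raghavendra and N.~Tan, ``Approximating CSPs with global cardinality constraints using SDP hierarchies,'' in {\em Proc. SODA}, 2012.
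\bibitem{AD} R.~Ahlswede and G.~Dueck, ``Every bad code has a good subcode: A local converse to the coding theorem,'' {\em Z. Wahrsch. Verw. Gebiete}, vol.~34, 1976.
\bibitem{KKL} J.~Kahn, G.~Kalai, and N.~Linial, ``The influence of variables on Boolean functions,'' in {\em Proc. FOCS}, 1988.
\bibitem{BKKKL} J.~Bourgain, J.~Kahn, G.~Kalai, Y.~Katznelson, and N.~Linial, ``The influence of variables in product spaces,'' {\em Israel J. Math.}, vol.~77, 1992.
\bibitem{Gallager} R.~G. Gallager, {\em Information Theory and Reliable Communication}. Wiley, 1968.
\bibitem{KM} J.~K\"orner and K.~Marton, ``Comparison of two noisy channels,'' in {\em Topics in Information Theory}. North-Holland, 1977.
\bibitem{DZ} A.~Dembo and O.~Zeitouni, {\em Large Deviations Techniques and Applications}, 2nd ed. Springer, 1998.
\bibitem{AW} Y.~Altu\u{g} and A.~B. Wagner, ``Moderate deviations in channel coding,'' {\em IEEE Trans. Inf. Theory}, vol.~60, 2014.
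\bibitem{PV} Y.~Polyanskiy and S.~Verd\'u, ``Channel dispersion and moderate deviations limits for memoryless channels,'' in {\em Proc. Allerton Conf.}, 2010.
\bibitem{CK} I.~Csisz\'ar and J.~K\"orner, {\em Information Theory: Coding Theorems for Discrete Memoryless Systems}, 2nd ed. Cambridge Univ. Press, 2011.
\end{thebibliography}
\end{document}
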